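\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{Quantization of triangular Poisson-Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be a field of characteristic $0$ and let $L=\kk[q^{\pm1}]$. Y. Mi proved that symmetric integral Poisson-CGL extensions can be quantized over $L$. We remove the torus action, the symmetry and the local nilpotence from this theorem. An iterated Poisson-Ore extension $\kk[x_1;\theta_1,\delta_1]\cdots[x_n;\theta_n,\delta_n]$ is the semiclassical limit of an iterated Ore extension of $L$ with triangular automorphisms if and only if the derivations $\theta_j$ are triangular with integer eigenvalues. No condition is placed on the $\delta_j$. We give a non-triangular example which no iterated Ore extension of $L$ quantizes. We also quantize every polynomial Poisson bracket whose leading term is log-canonical, over $\kk[q^{\pm1/2}]$ if this term has integer coefficients and over $\kk[q]_{(q-1)}$ in general.
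\end{abstract}
\maketitle

\section{Introduction}

\subsection{Introduction}

This paper is about quantizations of Poisson polynomial algebras whose relations depend polynomially on $q^{\pm1}$. Throughout, $\kk$ is a field of characteristic $0$ and $L=\kk[q^{\pm1}]$. Suppose that an $L$-algebra $\cA$ is free as an $L$-module and commutative modulo $q-1$. Then $(ab-ba)/(q-1)$ induces a Poisson bracket on $A=\cA/(q-1)\cA$. As in \cite[Definition 1.1]{Mi}, we call $A$ the semiclassical limit of $\cA$, and $\cA$ an $L$-quantization of $A$. M. Kontsevich \cite{K} quantized all Poisson polynomial algebras over formal power series. An $L$-quantization is more demanding, and has the advantage that it can be evaluated at every $q\in\kk^\times$.

Our starting point is the theorem of Y. Mi \cite[Theorem 1.4]{Mi} that every symmetric integral Poisson-CGL extension has an $L$-quantization which is a symmetric quantum-CGL extension. Its proof rests on the homogeneous prime elements of K. Goodearl and M. Yakimov \cite{GY}, and hence on a large torus action. For a class of iterated Poisson-Ore extensions without a torus, N.-H. Myung and S.-Q. Oh \cite{MO} wrote down equations for a quantization and solved them in examples. S. Barmeier and P. Schmitt \cite{BS} constructed convergent quantizations of several polynomial brackets from rewriting rules.

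J.-H. Lu and M. Matviichuk \cite{LM} classified symmetric Poisson-CGL extensions by viewing them as deformations of log-canonical brackets. On the quantum side, M. Matviichuk, B. Pym and T. Schedler \cite{MPS} constructed deformations of quantum affine spaces whose parameters come from a generic matrix of corank one, and compared them with Kontsevich's quantization. We adopt the point of view of these two papers, but make no nondegeneracy assumption.

\subsection{Main results}

Let $A=\kk[x_1;\theta_1,\delta_1]\cdots[x_n;\theta_n,\delta_n]$ be an iterated Poisson-Ore extension. Thus, with $A_j=\kk[x_1,\dots,x_j]$, the maps $\theta_j,\delta_j$ are derivations of $A_{j-1}$ and
\[ \{x_j,a\}=\theta_j(a)x_j+\delta_j(a),\qquad a\in A_{j-1}. \]
Similarly, let $\cA=L[X_1;\sigma_1,\Delta_1]\cdots[X_n;\sigma_n,\Delta_n]$ be an iterated Ore extension with $L$-linear endomorphisms $\sigma_j$ and $L$-linear $\sigma_j$-derivations $\Delta_j$. Write $\cA_j$ for the subalgebra generated by $X_1,\dots,X_j$, so that $X_ja=\sigma_j(a)X_j+\Delta_j(a)$ for $a\in\cA_{j-1}$. We say that $\cA$ quantizes $A$ if it is an $L$-quantization of $A$ in which each $X_i$ reduces to $x_i$. In that case $(\sigma_j-1)/(q-1)$ and $\Delta_j/(q-1)$ reduce to $\theta_j$ and $\delta_j$ \cite[Proposition 4.1]{LL}.

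\begin{definition}
1) The extension $A$ is \emph{triangular} if there are $\lambda_{ji}\in\kk$ with
\[ \theta_j(x_i)\in\lambda_{ji}x_i+A_{i-1},\qquad 1\le i<j\le n. \]
It is then \emph{integral} if all $\lambda_{ji}$ are integers, and \emph{diagonal} if $\theta_j(x_i)=\lambda_{ji}x_i$ for all $i<j$.

2) The extension $\cA$ is \emph{triangular} if $\sigma_j$ restricts to an automorphism of $\cA_i$ whenever $i<j$. \hfill$\diamond$
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
An iterated Poisson-Ore extension $A$ is quantized by a triangular iterated Ore extension $\cA$ of $L$ if and only if $A$ is triangular and integral. In that case $\cA$ can be chosen so that $\sigma_j(X_i)\in q^{\lambda_{ji}}X_i+\cA_{i-1}$ for $i<j$, and so that the following hold.

1) If a torus acts on $A$ by Poisson automorphisms and the $x_i$ are weight vectors, then it acts on $\cA$, and $X_i$ has the same weight as $x_i$.

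2) If $A$ is diagonal, then $\sigma_j(X_i)=q^{\lambda_{ji}}X_i$ for all $i<j$.

3) If $A$ is diagonal and $\delta_j(x_i)\in\kk[x_{i+1},\dots,x_{j-1}]$ for all $i<j$, then $\Delta_j(X_i)$ lies in the subalgebra generated by $X_{i+1},\dots,X_{j-1}$.
\end{theorem}

Parts 1)--3) together give \cite[Theorem 1.4]{Mi}. The theorem also applies when there is no torus action and when the $\delta_j$ are not locally nilpotent. On the other hand, it does not extend to all iterated Poisson-Ore extensions, even if the $\sigma_j$ are allowed to be arbitrary endomorphisms.

\begin{theorem}\label{counter}
The iterated Poisson-Ore extension $\kk[x_1,x_2,x_3]$ with
\[ \{x_2,x_1\}=x_1^2x_2,\qquad \{x_3,x_1\}=-x_1^2x_3,\qquad \{x_3,x_2\}=0 \]
is not quantized by any iterated Ore extension of $L$.
\end{theorem}

The method also reaches brackets that have no Ore presentation.

\begin{definition}
A Poisson bracket on $\kk[x_1,\dots,x_n]$ is \emph{filtered} if there is a linear form $d(m)=\sum_ad_am_a$, with positive integers $d_a$, such that
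\[ \{x_j,x_i\}=\lambda_{ji}x_ix_j+\sum_{d(m)<d_i+d_j}p_{ji,m}\,x^m,\qquad i<j, \]
with coefficients in $\kk$. Let $T$ be one of the rings $L$, $\kk[q^{\pm1/2}]$, $\kk[q]_{(q-1)}$. A \emph{PBW quantization} over $T$ is a $T$-algebra with relations
\begin{equation}\label{pbw}
X_jX_i=q_{ji}X_iX_j+\sum_{d(m)<d_i+d_j}c_{ji,m}X^m,\qquad q_{ji}\in T^\times,\ c_{ji,m}\in T,
\end{equation}
which has the monomials $X^m=X_1^{m_1}\cdots X_n^{m_n}$ as a basis and the given bracket as its semiclassical limit. For $T=\kk[q^{\pm1/2}]$ the limit is taken at $q^{1/2}=1$. \hfill$\diamond$
\end{definition}

\begin{theorem}\label{filtered}
Let $A$ be a polynomial algebra with a filtered Poisson bracket.

1) If all $\lambda_{ji}$ are integers, then $A$ has a PBW quantization over $\kk[q^{\pm1/2}]$ with $q_{ji}=q^{\lambda_{ji}}$. If they are even, it has one over $L$.

2) For arbitrary $\lambda_{ji}\in\kk$, the algebra $A$ has a PBW quantization over $\kk[q]_{(q-1)}$. Every triangular iterated Poisson-Ore extension is filtered, and for it this quantization can be taken to be a triangular iterated Ore extension.
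\end{theorem}

We have not decided whether $q^{1/2}$ is ever needed in 1). Also, unlike \cite{Mi}, we obtain no explicit formula for the relations, and we do not treat the ``preferred'' quantizations studied there.

\subsection{Quantization procedure}

We quantize all brackets with a given leading term at once. They form a scheme $Y$ (\S\ref{sec2}), and the PBW relations form a scheme $Y_q$ (\S\ref{sec3}). Kontsevich's formula identifies the two over a ring of power series, and the problem is to replace these series by rational functions of $q$.

Graded isomorphisms $Y\to Y_q$ with a prescribed differential form a torsor under a unipotent group. So it is enough to make the differential rational, and only its restriction to certain resonant directions matters. To compute this restriction we adjoin $n$ variables and change coordinates so that the log-canonical bracket becomes affine-linear. The Duflo formula then gives an answer which is rational in $q^{1/2}$ and $\log q$. For Ore extensions a parity argument removes $q^{1/2}$, and $\log q$ is removed using its transcendence. Finally we rescale the generators to clear denominators.

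\subsection{Notation}

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. For $w\ne0$, let $\tp(w)$ be the largest $a$ with $w_a\neq0$. Put $\partial_a=\partial/\partial x_a$ and $E_a=x_a\partial_a$. The polyvector field $x^wE_{a_1}\wedge\dots\wedge E_{a_p}$ has \emph{weight} $w$. For a skew-symmetric matrix $\lambda$ over $\kk$, put
\[ \lambda(v,w)=\sum_{a,b}v_a\lambda_{ab}w_b,\quad Q(w)=\sum_{a<b}\lambda_{ab}w_aw_b,\quad \pi_0=\sum_{a<b}\lambda_{ab}E_a\wedge E_b. \]
The bracket defined by $\pi_0$ is $\{x^v,x^w\}=\lambda(v,w)x^{v+w}$.

We write $q^\mu=e^{\hbar\mu}\in\kk[[\hbar]]$ for $\mu\in\kk$, and
\[ s(z)=\frac{q^{z/2}-q^{-z/2}}{\hbar z},\qquad s(0)=1. \]
The letter $\Lambda$ denotes a finitely generated additive subgroup of $\kk$ containing $1$ and all $\lambda_{ab}$. Put
\[ R=R_\Lambda=\kk(q^\mu:\mu\in\Lambda)\cap\kk[[\hbar]]. \]
This is a discrete valuation ring with uniformizer $q-1$ and residue field $\kk$. For example, $R_\ZZ=\kk[q]_{(q-1)}$.

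\section{Filtered Poisson algebras}\label{sec2}

\subsection{Resonant weights}

Let $S\subset\ZZ^n$ be closed under addition, and suppose that a linear form $d$ with positive integer coefficients is negative on $S$. We call $S$ \emph{triangular} if $w_{\tp(w)}<0$ for all $w\in S$. In that case $\tp(v+w)=\max(\tp(v),\tp(w))$ on $S$.

\begin{definition}
A \emph{type} consists of $\lambda$, $S$ and spaces $\fX^p_w$, $w\in S$, chosen in one of the following two ways.

(F) $\fX^p_w$ is the space of all polynomial $p$-vector fields of weight $w$.

(D) The set $S$ is triangular, $(\lambda w)_a=0$ for all $w\in S$ and $a>\tp(w)$, and $\fX^p_w$ consists of the polynomial $p$-vector fields of weight $w$ that involve no $\partial_a$ with $a>\tp(w)$.

We put $V_w=\fX^2_w$ and $V=\bigoplus_{w\in S}V_w$. \hfill$\diamond$
\end{definition}

Fix a type. For $\xi$ of weight $w$, the Schouten bracket with $\pi_0$ is
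\begin{equation}\label{diff}
[\pi_0,\xi]=\pm\Big(\sum_a(\lambda w)_aE_a\Big)\wedge\xi.
\end{equation}
The space $\bigoplus_{p,w}\fX^p_w$ is closed under the Schouten bracket and under $[\pi_0,-]$. It is finite dimensional, because the weights that occur have $w_a\ge-1$ and $d(w)<0$.

Suppose $V_w\ne0$. Then $J(w)=\{a:w_a=-1\}$ has one or two elements. We call $w$ \emph{resonant} if $(\lambda w)_a=0$ for all $a\notin J(w)$. The next lemma is the weight computation used in \cite{LM,MPS}.

\begin{lemma}\label{res}
Suppose $V_w\neq0$. If $w$ is not resonant, the complex $(\fX^\bullet_w,[\pi_0,-])$ is exact. If $w$ is resonant, its differential is zero and one of the following holds:

1) $\lambda w=0$;

2) $J(w)=\{j,l\}$, $\lambda w=z(e_j-e_l)$ with $z\ne0$, and $V_w=\kk\,x^wE_j\wedge E_l$.
\end{lemma}

\begin{proof}
The space $\fX^\bullet_w$ is the product of $x^w\bigwedge_{a\in J(w)}E_a$ with the exterior algebra on the remaining $E_a$, where $a\le\tp(w)$ in case (D). By \eqref{diff}, the differential is multiplication by a vector in this exterior algebra, and that vector is zero exactly when $w$ is resonant. For resonant $w$ we have $0=\lambda(w,w)=-\sum_{a\in J(w)}(\lambda w)_a$, which gives the two cases.
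\end{proof}

Put $z(w)=0$ in case 1) and $z(w)=z$ in case 2). The sign of $z(w)$ will not matter.

\begin{lemma}\label{parity}
Suppose that $S$ is triangular, or that all $\lambda_{ab}$ lie in $2\Lambda$. Then there is a homomorphism $\ell:\ZZ^n\to\Lambda$ with
\[ \ell(w)\equiv Q(w)+z(w)\pmod{2\Lambda}\qquad\text{for all resonant }w. \]
\end{lemma}

\begin{proof}
In the second case take $\ell=0$. Suppose that $S$ is triangular. Treating the coordinates with respect to a basis of $\Lambda$ one at a time, we may assume that the $\lambda_{ab}$ and $z(w)$ are integers. We compute modulo $2$ for the rest of the proof. It suffices to show that $\sum(Q(w)+z(w))=0$ for every set of resonant weights whose sum is zero.

Since $Q(v+w)=Q(v)+Q(w)+\lambda(v,w)$, the function $Q$ is additive on $K=\ker\lambda\subset\mathbb{F}_2^n$. The weights with $z(w)=0$ lie in $K$. Regard each other weight in the set as an edge joining the two elements $j,l$ of $J(w)$. As $\lambda w=e_j+e_l$, every vertex has even valency, so the edges split into cycles.

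Let $w^1,\dots,w^r$, $r\ge2$, be one of the cycles, where $w^p$ joins $i_p$ to $i_{p+1}$ and $i_1=i_{r+1}$ is the largest vertex. Its sum $v$ lies in $K$. By triangularity $\tp(w^p)=\max J(w^p)$, so $w^p_{i_1}=0$ for $1<p<r$. Therefore
\[ \sum_{p'<p}\lambda(w^p,w^{p'})=\sum_{p=2}^r\big(w^p_{i_1}+w^p_{i_p}\big)=1+(r-1)=r, \]
and $Q(v)=\sum_p(Q(w^p)+z(w^p))$. Thus $\sum(Q(w)+z(w))$, taken over the whole set, is a sum of values of $Q$ on elements of $K$ that add up to zero. Hence it vanishes.
\end{proof}

\subsection{The scheme of Poisson brackets}

Let $Y=\operatorname{Spec}\cO$ be the closed subscheme of $V$ defined by $[\pi_0+\pi',\pi_0+\pi']=0$, $\pi'\in V$. Give degree $w$ to the linear functions on $V_w$. Then $\cO$ is graded by $S\cup\{0\}$, its components are finite dimensional, and its component of degree $0$ is $\kk$. The tangent space of $Y$ at $0$ is $Z=\bigoplus_wZ_w$, where $Z_w$ is the kernel of $[\pi_0,-]$ on $V_w$. All differentials below are taken at $0$.

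\begin{lemma}\label{slice}
Let $T$ be a commutative $\kk$-algebra. Let $g$ be a graded $T$-linear automorphism of $Z\otimes T$ which is the identity in the resonant weights. Then $g$ is the differential of a graded automorphism of $Y\times\operatorname{Spec}T$ over $T$.
\end{lemma}

\begin{proof}
We use a Kuranishi slice. Let $Z'$ be the sum of the non-resonant $Z_w$. By Lemma \ref{res}, there is a graded subspace $C\subset\bigoplus_w\fX^1_w$ that $[\pi_0,-]$ maps isomorphically onto $Z'$. Let $N$ be a graded complement of $Z'$ in $V$. The graded polynomial map
\[ C\times N\longrightarrow V,\qquad (c,v)\longmapsto e^{\operatorname{ad}c}(\pi_0+v)-\pi_0, \]
has invertible differential. As $d$ is negative on $S$, it is an isomorphism. Since $e^{\operatorname{ad}c}$ preserves the Schouten bracket, the map identifies $C\times(Y\cap N)$ with $Y$. The tangent space of $Y\cap N$ is the sum of the resonant $Z_w$. Now let $g$ act on the factor $C\cong Z'$.
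\end{proof}

\section{PBW algebras}\label{sec3}

\subsection{The scheme of PBW relations}

Let $T$ be a commutative $R$-algebra and let $P\in V\otimes T$. For $i<j$, write $P(x_j,x_i)=\sum_mP_{ji,m}x^m$, so that $P_{ji,m}$ is a coordinate of degree $m-e_i-e_j$. Let $\cA(P)$ be the $T$-algebra with relations
\begin{equation}\label{rel}
X_jX_i=q^{\lambda_{ji}}X_iX_j+(q-1)\sum_mP_{ji,m}X^m,\qquad i<j.
\end{equation}
We call $P$ a \emph{PBW point} if the $X^m$ form a basis of $\cA(P)$.

Read as a rewriting rule, \eqref{rel} replaces a word by words of smaller $d$-degree and by a rearrangement with fewer inversions. So the $X^m$ always span. By the diamond lemma \cite{Be}, they form a basis if and only if the two reductions of $X_lX_jX_i$ agree for all $i<j<l$. These are finitely many polynomial equations, with integer coefficients, in the coefficients of \eqref{rel}. They are homogeneous in $P$ for our grading.

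Let $\cO_q$ be obtained from $R[V]$ by imposing these equations and then dividing by the $(q-1)$-torsion. Put $Y_q=\operatorname{Spec}\cO_q$. The graded components of $\cO_q$ are free $R$-modules of finite rank, and the component of degree $0$ is $R$.

If $T$ has no $(q-1)$-torsion, then the $T$-points of $Y_q$ are the PBW points. For such a point, $\cA(P)/(q-1)$ is a polynomial algebra with Poisson bivector $\pi_0+P$ modulo $q-1$. Taking $T=\cO_q$, we obtain a surjection
\begin{equation}\label{surj}
\cO\longrightarrow\cO_q/(q-1).
\end{equation}

Let $T\supset R$ be a discrete valuation ring with uniformizer $q-1$. A morphism $Y_T\to(Y_q)_T$ over $T$ is \emph{normalized} if it is graded and pulls each coordinate on $V$ back to itself modulo $q-1$.

\begin{lemma}\label{nak}
A normalized morphism is an isomorphism. If one exists, then \eqref{surj} is bijective.
\end{lemma}

\begin{proof}
The map $\cO_q\otimes_RT\to\cO\otimes_\kk T$ is onto in each degree by Nakayama's lemma. By \eqref{surj}, the rank of the source is at most that of the target. So the ranks agree and both maps are bijective.
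\end{proof}

\subsection{PBW algebras as Ore extensions}

\begin{lemma}\label{ore}
Let $S$ be triangular. Let $\cA$ be an algebra with relations \eqref{pbw} and basis $\{X^m\}$, and suppose that $c_{ji,m}=0$ unless $m-e_i-e_j\in S$. Then $\cA$ is a triangular iterated Ore extension, and $\sigma_j(X_i)\in q_{ji}X_i+\cA_{i-1}$. If moreover $c_{ji,m}=0$ whenever $m_j\neq0$, then $\sigma_j(X_i)=q_{ji}X_i$.
\end{lemma}

\begin{proof}
If the last nonzero entry of $m-e_i-e_j$ is negative, then $X^m$ is either a monomial in $X_1,\dots,X_{j-1}$, or the product of a monomial in $X_1,\dots,X_{i-1}$ with $X_j$. Hence $\cA_j$ is spanned by the ordered monomials in $X_1,\dots,X_j$, and
\[ X_jX_i\in(q_{ji}X_i+\cA_{i-1})X_j+\cA_{j-1}. \]
So $\cA_j$ is a free left $\cA_{j-1}$-module on the powers of $X_j$, and $X_j\cA_{j-1}\subset\cA_{j-1}X_j+\cA_{j-1}$. This says that $\cA_j$ is an Ore extension of $\cA_{j-1}$, with $\sigma_j(X_i)$ as stated. Since the $q_{ji}$ are units, $\sigma_j$ is bijective on $\cA_i$ by induction on $i$.
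\end{proof}

\section{Quantization of filtered Poisson algebras}

The three theorems of the introduction are proved in \S\ref{proofs}. The existence statements come from the following result.

\begin{theorem}\label{family}
Suppose that $S$ is triangular, or that all $\lambda_{ab}$ lie in $2\Lambda$. Then there is a normalized isomorphism $Y_R\to Y_q$ over $R=R_\Lambda$.
\end{theorem}

\subsection{Preliminaries on Kontsevich's formula}

Choose a field $\kk'$ containing $\kk$ and $\mathbb{R}$, and put $\hR=\kk'[[\hbar]]$. Let $\Pi$ be a Poisson bivector on a space with fixed affine coordinates. The formality morphism of \cite{K} gives an associative product $\star$ with unit $1$, which we normalize by $[f,g]_\star=\hbar\{f,g\}+O(\hbar^2)$. Its derivative at $\hbar\Pi$ is a map $\cI$ from polyvector fields to Hochschild cochains. Let $\mathsf b$ be the Hochschild differential of $\star$. We use the following facts.

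\smallskip
(K1) The coefficients of $\star$ and $\cI$ are universal multilinear expressions (sums over graphs) in the partial derivatives of $\Pi$ and of the arguments. They are equivariant under affine vector fields. They make sense over any commutative coefficient ring containing $\kk'$, and on any ring of functions to which the partial derivatives extend. Replacing $\Pi$ by $\Pi+\varepsilon\xi$, with $\varepsilon^2=0$, adds $\varepsilon\hbar\,\cI(\xi)$ to $\star$ \cite[\S6]{K}.

(K2) One has $\hbar\,\cI([\Pi,\xi])=\pm\mathsf b\,\cI(\xi)$. For a function $f$ this reads $[\cI(f),-]_\star=\hbar\,\cI(\{f,-\})$ \cite[\S8]{K}.

(K3) If $\xi$ is a linear vector field, then $\cI(\xi)=\xi$ \cite[\S7]{K}.

(K4) If $[\Pi,\xi]=[\Pi,\xi']=0$, then $\cI(\xi\wedge\xi')$ is cohomologous to the cup product $\cI(\xi)\cup\cI(\xi')$, up to a constant factor depending on conventions. The difference is $\mathsf b$ of a sum over graphs as in (K1). See \cite[\S8]{K} and \cite[Th\'eor\`eme 1.2 and its proof]{MT}.

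(K5) Let $\Pi$ be the linear Poisson structure of a Lie algebra $\mathfrak g$. Then $[y,y']_\star=\hbar[y,y']$ for $y,y'\in\mathfrak g$. On functions, $\cI$ is the Duflo map \cite[\S8.3]{K}: as power series in $y\in\mathfrak g$,
\[ \cI(e^y)=\det\big(s(\operatorname{ad}y)\big)^{1/2}\exp_\star(y). \]

\subsection{Formal quantization}\label{formal}

Adjoin variables $t_1,\dots,t_n$, and let $B$ be the $\kk'$-algebra generated by the $x_a^{\pm1}$, $t_a$ and $e^{\pm t_a}$. Let $D_a$ be the derivative with respect to $t_a$ at fixed $x$. To a Poisson bivector $\pi$ in the variables $x$ we attach the Poisson bivector
\[ \Pi=\pi-\sum_{a<b}\lambda_{ab}D_a\wedge D_b. \]
We apply Kontsevich's formula to $\Pi$ \emph{in the coordinates}
\[ u_a=x_ae^{t_a},\qquad t_a\qquad(1\le a\le n). \]
In these coordinates $E_a=u_a\,\partial/\partial u_a$ and $D_a=\partial/\partial t_a+E_a$ are affine vector fields, and $\partial_a=e^{t_a}\partial/\partial u_a$. So (K1) gives the following rule, which we use repeatedly.

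\smallskip
$(*)$ If the arguments of a graph expression are invariant under all $D_a$, so is its value. Weights add. If the arguments have no pole along $x_a=0$, neither has the value.
\smallskip

In particular $\star$ restricts to $\kk'[x^{\pm1}][[\hbar]]$ and, if $\pi$ is polynomial, to $\kk'[x][[\hbar]]$.

We first take $\pi=\pi_0$. The first formula in the next lemma is known for Kontsevich's product in the coordinates $x$; see \cite{LP}. It is the second formula that requires our choice of coordinates.

\begin{lemma}\label{duflo}
Let $\pi=\pi_0$. There is $\phi\in1+\hbar\,\kk'[w_1,\dots,w_n][[\hbar]]$ such that the elements $M^w=\phi(w)x^w$ satisfy
\[ M^v\star M^w=q^{\lambda(v,w)/2}M^{v+w},\qquad \cI(x^w)=\prod_as\big((\lambda w)_a\big)^{w_a+1/2}M^w. \]
After division by $x^{v+w}$ and $x^w$ respectively, these are polynomial identities in the exponents at each order in $\hbar$.
\end{lemma}

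\begin{proof}
The brackets of the coordinates under $\Pi$ are
\[ \{u_a,u_b\}=0,\qquad\{t_a,u_b\}=-\lambda_{ab}u_b,\qquad\{t_a,t_b\}=-\lambda_{ab}. \]
This is the linear structure of a Lie algebra $\mathfrak g$ with basis $u_a,t_a,c$, where $c$ is central and is set equal to $1$. No derivative in $c$ occurs in $\star$ or in $\cI$ of a function, so (K5) applies.

For $v=(m,\beta)$, put $\mathbf e(v)=u^me^{\beta\cdot t}$. The bivector $\Pi$ is invariant under the $E_a$ and the $\partial/\partial t_a$. Hence the coefficients of $\star$, and of $\cI$ on functions, are constant coefficient operators in these vector fields. Thus $\cI(\mathbf e(v))/\mathbf e(v)$ and $\mathbf e(v)\star\mathbf e(v')/\mathbf e(v+v')$ are series in $\hbar$ with polynomial coefficients and constant term $1$.

The logarithm of the second series is a polynomial $2$-cocycle on a vector group. In characteristic $0$ such a cocycle is an alternating bilinear form plus the coboundary of a polynomial, because commutative extensions of vector groups split. So we can rescale $\mathbf e(v)$, by a series of the same kind, to elements $\mathbf m(v)$ with
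\[ \mathbf m(v)\star\mathbf m(v')=q^{F(v,v')/2}\,\mathbf m(v+v'), \]
where $F$ is alternating and bilinear. We may still multiply $\mathbf m(v)$ by the exponential of a linear function of $v$. We do this so that $\mathbf m(e_a,0)=u_a$ and so that the derivative of $\mathbf m(0,\beta)$ in $\beta_a$ at $0$ is $t_a$. Then $\mathbf m(0,\beta)=\exp_\star(\beta\cdot t)$ for formal $\beta$. The commutators in (K5) now give
\[ F\big((m,\beta),(m',\beta')\big)=\lambda(m,m')-\lambda(m+\beta,m'+\beta'). \]

Let $y=\beta\cdot t+\alpha\cdot u$ and $\zeta=\lambda\beta$. Then $[\beta\cdot t,u_b]=\zeta_bu_b$, and $\operatorname{ad}y$ is nilpotent modulo the span of the $u_b$. So $\det s(\operatorname{ad}y)=\prod_bs(\zeta_b)$. The usual formula for the exponential in a semidirect product gives
\[ \exp_\star(y)=\mathbf m(0,\beta/2)\star\exp_\star\Big(\sum_bs(\zeta_b)\alpha_bu_b\Big)\star\mathbf m(0,\beta/2). \]
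Comparing the coefficients of $\alpha^m$ in (K5), we obtain
\[ \cI(\mathbf e(m,\beta))=\prod_bs(\zeta_b)^{m_b+1/2}\,\mathbf m(m,\beta) \]
for $m\in\mathbb N^n$ and formal $\beta$. By polynomiality this holds for all $(m,\beta)$. Finally $x^w=\mathbf e(w,-w)$ and $s$ is even, so we can take $M^w=\mathbf m(w,-w)$.
\end{proof}

From now on $X_a$ denotes the element $M^{e_a}=\phi(e_a)x_a$, and $X^m$ is an ordered $\star$-monomial in these elements. For $\pi=\pi_0$ we have $X^m=q^{Q(m)/2}M^m$.

\begin{proposition}\label{Phi}
The relations among the $X_a$ under $\star$ define a normalized isomorphism $\Phi:Y_{\hR}\to(Y_q)_{\hR}$.
\end{proposition}

\begin{proof}
Take $\pi=\pi_0+\pi'$, where $\pi'\in V\otimes\cO$ is the universal point of $Y$. By $(*)$, the coefficient of $x^m$ in $x^v\star x^{v'}$ is homogeneous of degree $m-v-v'$ in $\cO$. It therefore lies in $\cO\otimes_\kk\hR$, and it vanishes unless $m-v-v'\in S\cup\{0\}$. In degree $0$ it is the same as for $\pi_0$.

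It follows that $\star$ is a product on $(\cO\otimes\hR)[x]$, and that $X^m$ is a unit times $x^m$ plus terms of smaller $d$-degree. So the $X^m$ form a basis. Expanding $X_j\star X_i$ in this basis gives relations \eqref{rel}. Here $P_{ji,m}$ has degree $m-e_i-e_j\in S$, and $P\equiv\pi'$ modulo $\hbar$. In case (F), $P$ is a PBW point of the required type, and Lemma \ref{nak} finishes the proof.

In case (D) we must also show that $P_{ji,m}=0$ if $w=m-e_i-e_j$ has $\tp(w)<j$. The ideal of $\cO$ generated by the coordinates of degrees $v$ with $\tp(v)\geq j$ is zero in degree $w$. So we may set these coordinates to zero, and it is then enough to prove
\begin{equation}\label{qc}
X_j\star X_i=q^{\lambda_{ji}}X_i\star X_j.
\end{equation}
Now $\pi'$ involves only the $x_a$ and $\partial_a$ with $a<j$. Adjoin $\log x_j$ to $B$. Its Hamiltonian vector field is the linear field $\theta=\sum_a\lambda_{ja}E_a$.

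Let $f,g\in\kk'[x_j^{\pm1},\log x_j]$. Consider the part of $f\star g$ or of $\cI(f)$ whose coefficients have degree $v\ne0$ in $\cO$, and let $a=\tp(v)<j$. By $(*)$, this part has no pole along $x_a=0$, but it has $E_a$-eigenvalue $v_a<0$. So it is zero. Thus $f\star g$ and $\cI(f)$ are the same as for $\pi_0$.

By Lemma \ref{duflo}, for a formal parameter $\tau$ the elements $M^{\tau e_j}$ form a one-parameter group $\exp_\star(\tau\nu)$, where $\nu$ differs from $\cI(\log x_j)$ by a constant. By (K2) and (K3), $[\nu,-]_\star=\hbar\theta$. Hence
\[ M^{\tau e_j}\star X_i=q^{\tau\lambda_{ji}}X_i\star M^{\tau e_j}. \]
After division by $x_j^\tau$, this is polynomial in $\tau$ at each order in $\hbar$. Setting $\tau=1$ gives \eqref{qc}.
\end{proof}

\subsection{The resonant directions}

\begin{proposition}\label{tangent}
Let $w$ be resonant. On $Z_w=V_w$, the differential of $\Phi$ multiplies the coordinate $P_{ji,m}$, where $m=w+e_i+e_j$, by
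\begin{equation}\label{factor}
\frac{\hbar\,s(z(w))}{q-1}\;q^{(\lambda_{ji}-Q(m))/2}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\star$ and $\cI$ are those of $\pi_0$, and cochains are restricted to $\kk'[x^{\pm1}][[\hbar]]$ using $(*)$. For a $2$-cochain $\mu$, put
\[ \rho_{ab}(\mu)=q^{-\lambda_{ab}/2}\mu(X_a,X_b)-q^{\lambda_{ab}/2}\mu(X_b,X_a). \]
Let $\xi\in V_w$, with $\xi(x_a,x_b)=\xi_{ab}\,x^{w+e_a+e_b}$. By (K1), at the point $\varepsilon\xi$ of $Y$ we have
\[ (q-1)\sum_mP_{ji,m}X^m=\varepsilon\hbar\,q^{\lambda_{ji}/2}\rho_{ji}(\cI(\xi)). \]
As $M^m=q^{-Q(m)/2}X^m$, it suffices to prove that
\begin{equation}\label{goal}
\rho_{ab}(\cI(\xi))=s(z(w))\,\xi_{ab}\,M^{w+e_a+e_b}.
\end{equation}
Modulo $\hbar$ this is the normalization of $\star$. So we need only prove it up to a factor in $\kk'$.

Let $\eta$ be a $1$-cochain of weight $w$, with $\eta(X_a)=\eta_aM^{w+e_a}$. Put $z_a=(\lambda w)_a$. From $\mathsf b\eta(f,g)=f\star\eta(g)-\eta(f\star g)+\eta(f)\star g$ and Lemma \ref{duflo}, we get
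\begin{equation}\label{cob}
\rho_{ab}(\mathsf b\eta)=\hbar\big(z_as(z_a)\eta_b-z_bs(z_b)\eta_a\big)M^{w+e_a+e_b}.
\end{equation}

Case 1: $\lambda w=0$. We may assume $\xi=x^wE_j\wedge E_l$. The three factors $x^w,E_j,E_l$ commute with $\Pi$. By Lemma \ref{duflo} and (K3), $\cI$ sends them to $M^w,E_j,E_l$. By (K4) and $(*)$, up to a constant factor and a coboundary $\mathsf b\eta$ of weight $w$, the cochain $\cI(\xi)$ is
\[ (f,g)\longmapsto M^w\star E_j(f)\star E_l(g). \]
The map $\rho_{ab}$ sends this cochain to $\xi_{ab}M^{w+e_a+e_b}$, and it kills $\mathsf b\eta$ by \eqref{cob}. This proves \eqref{goal}.

Case 2: $\lambda w=z(e_j-e_l)$ with $z\ne0$, and $\xi=x^wE_j\wedge E_l$. Put $\eta=\cI(x^wE_j)$ and $\eta'=\cI(x^wE_l)$. The vector field $x^wE_j$ has no pole along $x_j=0$, whereas $x^{w+e_a}$ has one for $a\ne j$. By $(*)$, $\eta_a=0$ for $a\neq j$. In the same way $\eta'_a=0$ for $a\ne l$.

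The Hamiltonian vector field of $x^w$ is $-zx^w(E_j-E_l)$. Since $w_j=w_l=-1$, Lemma \ref{duflo} gives $\cI(x^w)=s(z)^{-1}M^w$. Evaluating (K2) on $X_j$, we find
\[ -\hbar z\,\eta_jM^{w+e_j}=s(z)^{-1}[M^w,X_j]_\star=-\hbar z\,M^{w+e_j}. \]
Hence $\eta_j=1$. By \eqref{diff}, $[\Pi,x^wE_j]=\pm z\xi$, so $\hbar z\,\cI(\xi)=\pm\mathsf b\eta$ by (K2). Now \eqref{goal} follows from \eqref{cob}.
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem \ref{family}]
Let $\mathbb K$ be the fraction field of $R$, and put $R'=\mathbb K(\hbar)\cap\kk[[\hbar]]$. Then $R\subset R'\subset\hR$ are faithfully flat extensions of discrete valuation rings with uniformizer $q-1$.

Step 1: a differential defined over $R'$. By Proposition \ref{Phi} and faithful flatness, the cotangent module of $Y_q$ along $P=0$ is free over $R$. Its dual $\mathcal Z$ is a graded direct summand of $V\otimes R$ that reduces to $Z$. For resonant $w$ it follows that $\mathcal Z_w=V_w\otimes R$.

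Take $\ell$ from Lemma \ref{parity}. Let $w=m-e_i-e_j$ be a resonant weight of a coordinate $P_{ji,m}$. By Lemma \ref{res}, $\lambda(e_i+e_j,w)=0$. Hence $Q(m)\equiv Q(w)+\lambda_{ji}$ modulo $2\Lambda$, and
\[ \ell(w)-z(w)+\lambda_{ji}-Q(m)\in2\Lambda. \]
Moreover $\hbar s(z)$ equals $q^{-z/2}(q^z-1)/z$ for $z\ne0$, and $\hbar$ for $z=0$. So the product of \eqref{factor} with $q^{\ell(w)/2}$ lies in $R'$. It is congruent to $1$ modulo $q-1$.

Define a graded isomorphism $\gamma:Z\otimes R'\to\mathcal Z\otimes R'$ as follows. In a resonant weight $w$, it is $q^{\ell(w)/2}$ times the differential of $\Phi$. In the other weights, it is any lift of the identity of $Z_w$. Compose $\Phi$ with the automorphism of $Y_{\hR}$ that scales each $V_w$ by $q^{\ell(w)/2}$, and with a suitable automorphism from Lemma \ref{slice}. We obtain a graded isomorphism $Y_{\hR}\to(Y_q)_{\hR}$ with differential $\gamma$.

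Step 2: an isomorphism over $R'$. For a commutative $R'$-algebra $T$, let $\mathcal P(T)$ be the set of graded morphisms $Y_T\to(Y_q)_T$ with differential $\gamma$. Such a morphism is determined by the images of finitely many coordinates, so $\mathcal P$ is an affine $R'$-scheme of finite type. Each such morphism is an isomorphism. Indeed, the map on coordinate rings is onto because $\gamma$ is invertible, and the graded components are free of equal ranks.

Let $U$ be the algebraic $\kk$-group of graded automorphisms of $Y$ whose differential is the identity. It acts faithfully on a finite sum of components of $\cO$, and trivially on the quotients $\mathfrak m^r/\mathfrak m^{r+1}$, where $\mathfrak m$ is the ideal of $0$. So $U$ is unipotent, and in characteristic $0$ it is an iterated extension of copies of $\mathbb G_a$.

The group $U(T)$ acts simply transitively on $\mathcal P(T)$ whenever this set is nonempty, and $\mathcal P(\hR)$ is nonempty by Step 1. Thus $\mathcal P$ is a $U$-torsor over $R'$ for the faithfully flat topology. Since $\mathbb G_a$-torsors over an affine scheme are trivial, $\mathcal P$ has an $R'$-point. By Lemma \ref{nak}, the special fibre of $Y_q$ is $Y$, and the point reduces to an element of $U(\kk)$. Composing with the inverse of this element, we get a normalized isomorphism over $R'$.

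Step 3: removing $\hbar$. This isomorphism is given by an $R$-algebra map $\cO_q\to\cO\otimes R[r_1,\dots,r_N]$ for some $r_1,\dots,r_N\in R'$. Distinct exponentials $e^{\hbar\mu}$ are linearly independent over $\kk[\hbar]$, so $\hbar$ is transcendental over $\mathbb K$. Regard the $r_p$ as rational functions of $\hbar$ over $\mathbb K$, and substitute for $\hbar$ a Taylor polynomial of $\log q$ at $q=1$.

If the order of this polynomial is large, then by $\hbar$-adic continuity no denominator vanishes, and $r_p$ is sent to an element of $R$ with the same residue. This defines an $R$-algebra map $R[r_1,\dots,r_N]\to R$. Applying it gives a normalized morphism $Y_R\to Y_q$, which is an isomorphism by Lemma \ref{nak}.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{counter} and \ref{filtered}}\label{proofs}

Write a filtered Poisson bivector as $\pi_0+\pi'$, where $\pi_0$ is its log-canonical leading term. Let $S$ be the additive semigroup generated by the weights of $\pi'$. Then $\pi'$ is a $\kk$-point of $Y$ for the type (F). When Theorem \ref{family} applies, it gives a PBW point $P\in V\otimes R_\Lambda$ that reduces to $\pi'$.

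If $\Lambda$ is $\ZZ$ or $\frac12\ZZ$, we can clear denominators. Let $T$ be $L$ or $\kk[q^{\pm1/2}]$ respectively. Choose $g\in T$, with value $1$ at $\hbar=0$, such that $gP\in V\otimes T$. Replacing each $X_a$ by $g^{d_a}X_a$ changes $P_{ji,m}$ to
\begin{equation}\label{scale}
g^{\,d_i+d_j-d(m)}P_{ji,m}\in T.
\end{equation}
The equations of the diamond lemma hold for the new coefficients in $R_\Lambda$, and hence in $T$. So we obtain a PBW quantization over $T$ in which the same monomials occur.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A$ is triangular. For $i<j$,
\[ \{x_j,x_i\}\in\lambda_{ji}x_ix_j+A_{i-1}x_j+A_{j-1}. \]
So the last nonzero entry of each weight of $\pi'$ is $-1$. Hence $S$ is triangular, and the bracket is filtered with $d_a=N^a$ for large $N$. If $A$ is also integral, apply Theorem \ref{family} with $\Lambda=\ZZ$, then \eqref{scale}, then Lemma \ref{ore}. This gives a triangular iterated Ore extension $\cA$ of $L$ that quantizes $A$, with $\sigma_j(X_i)\in q^{\lambda_{ji}}X_i+\cA_{i-1}$.

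1) The weights of $\pi'$ lie in the kernel of the map from $\ZZ^n$ to the character lattice of the torus. So does $S$, and the relations \eqref{rel} are therefore homogeneous.

2) Let $A$ be diagonal. Then $\theta_a=\sum_{b<a}\lambda_{ab}E_b$, and this is a Poisson derivation of $A_{a-1}$ by the Jacobi identity. The weights $w$ of $\pi'$ with $\tp(w)<a$ are those occurring in the bracket of $A_{a-1}$, so they satisfy $(\lambda w)_a=0$. This property passes to $S$. Thus $\pi'$ is a point of $Y$ for the type (D), and we use this type in place of (F). Then $P_{ji,m}=0$ for $m_j\ne0$, and the last part of Lemma \ref{ore} applies.

3) In each weight of $\pi'$, the first and the last nonzero entries are negative and occupy different positions. This property passes to $S$. If $m-e_i-e_j$ has it, then $m$ is supported in $\{i+1,\dots,j-1\}$.

Conversely, suppose that a triangular $\cA$ quantizes $A$. As the $\sigma_j$ are injective, the degree in $X_i$ is additive on $\cA_i$. So $\cA_i$ is a domain with group of units $L^\times$. For $i<j$, the map $\sigma_j$ is an automorphism of $\cA_i$ that restricts to an automorphism of $\cA_{i-1}$. Surjectivity forces $\sigma_j(X_i)\in cX_i+\cA_{i-1}$ with $c\in L^\times$. Since $c\equiv1$ modulo $q-1$, we have $c=q^r$ for an integer $r$. Hence $\theta_j(x_i)\in rx_i+A_{i-1}$.
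\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
For 1), apply Theorem \ref{family} and \eqref{scale} with $\Lambda=\frac12\ZZ$, or with $\Lambda=\ZZ$ if the $\lambda_{ab}$ are even.

For 2), let $\Lambda$ be generated by $1$ and the $\lambda_{ab}/2$, and let $\mu_1,\dots,\mu_r$ be a basis of $\Lambda$. Theorem \ref{family} gives relations \eqref{rel} whose coefficients are rational functions of the algebraically independent elements $q^{\mu_p}$. Replace each $q^{\mu_p}$ by its Taylor polynomial at $q=1$. If the order is large, the coefficients are sent to $\kk[q]_{(q-1)}$ and are unchanged modulo $(q-1)^2$. The equations of the diamond lemma are preserved, so we obtain a PBW quantization. We saw above that a triangular iterated Poisson-Ore extension is filtered with $S$ triangular, and then Lemma \ref{ore} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The bivector is $(E_2-E_3)\wedge x_1^2\partial_1$. It is Poisson because its two factors commute. Suppose that $\cA$ quantizes it. Write $X=X_1$ and $\sigma_2(X)=f(X)$. Then
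\[ f\equiv X+(q-1)X^2\pmod{(q-1)^2}, \]
so $\deg f\ge2$. The maps $\sigma_2$ and $\sigma_3$ are injective, being congruent to the identity on free $L$-modules.

Extend scalars to $\kk(q)$. Adding a polynomial in $X$ to $X_2$, we obtain a generator $W$ with $WX=f(X)W+h(X)$ and $\deg h<\deg f$. The degree in $W$ is additive on $\cA_2\otimes\kk(q)$. Put $X'=\sigma_3(X)$ and $W'=\sigma_3(W)\ne0$, so that
\[ W'X'=f(X')W'+h(X'). \]
If $X'$ had positive degree in $W$, then $f(X')W'$ would have larger degree than both other terms. So $X'=g(X)$ is a polynomial in $X$, and
\[ g\equiv X-(q-1)X^2\pmod{(q-1)^2}. \]
The image of $\sigma_3$ is noncommutative, so $W'$ has some degree $r\ge1$ in $W$. Comparing leading coefficients gives $g\circ f^{\circ r}=f\circ g$. Comparing degrees in $X$ gives $r=1$. Thus $f$ and $g$ commute under composition, and both have degree at least $2$.

Embed the field generated by their coefficients into $\mathbb C$. By a theorem of Ritt \cite{Ri}, either $f$ and $g$ have a common iterate, or $f$ is affinely conjugate to $X^e$ or to $\pm T_e$, where $e=\deg f$ and $T_e$ is the Chebyshev polynomial. The first alternative is impossible, because
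\[ f^{\circ a}\equiv X+a(q-1)X^2,\qquad g^{\circ b}\equiv X-b(q-1)X^2\pmod{(q-1)^2}. \]
In the second alternative, the value of $f'$ at every root of $f-X$ lies in $\{0,\pm e,\pm e^2\}$. However, $(f-X)/(q-1)$ reduces to $X^2$ modulo $q-1$. So it has a root $\alpha$ of positive valuation in an algebraic closure of $\kk((q-1))$, and $f'(\alpha)$ has residue $1$. This is a contradiction.
\end{proof}

\end{document}
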